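\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Level one approximations of Siegel modular forms]
{On the weights of level one approximations to Siegel modular forms of level $p^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
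We prove that a Siegel modular form for $\Gamma_0(p^r)$, scalar-valued or
vector-valued, is congruent modulo $p^m$ to a form of level one in every
admissible weight beyond a bound which is linear in $m$ and in the original
weight. All primes $p$ are allowed. The coefficients of the bound do not
depend on the degree, and for scalar-valued forms and large $p$ the bound is
attained in every degree. We also determine all modular forms for congruence
subgroups which are $p$-adic modular forms in the sense of Serre.
\end{abstract}

\maketitle

\section{Introduction}

Serre \cite{Se1,Se2} proved that elliptic modular forms for $\Gamma_0(p^r)$
are $p$-adic limits of forms of level one. B\"ocherer and Nagaoka \cite{BN}
carried this over to Siegel modular forms of degree $n$, for odd $p$ and real
nebentypus. They treat all $r$ in the scalar-valued case, but only $r=1$ in
the vector-valued case. Kikuta \cite{Ki} added non-real characters for $n=2$,
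$r=1$. Ichikawa \cite{Ic} described vector-valued $p$-adic forms, with an
auxiliary level, as functions on the Igusa tower. His point of view, which
goes back to Katz \cite{Ka}, explains why such qualitative statements should
hold in general, and we adopt it here.

Much less is known about the weights of the approximating forms. In
\cite[Corollary 3.10]{BN}, the removal of one factor $p$ from the level,
modulo $p^m$, raises the weight from $k$ to $k+k(p^m-1)p^{m-1}$. There is a
precise result for $k=2$, $r=m=1$ in \cite{BN2}. Chen, Kiming and Wiese
\cite{CKW} remove $p$ from the level modulo $p^m$ in degree one, and leave
the question of the weight aside.

This question is the subject of our paper. Put
\[
I_r=[SL_2(\Z):\Gamma_0(p^r)],\qquad\text{so that}\quad I_0=1,\quad
I_r=p^{r-1}(p+1)\ \ (r\ge1).
\]
Suppose first that $f$ is a $p$-integral scalar-valued form of weight $k\ge2$
for $\Gamma_0^n(p^r)$, non-zero mod $p$, and that
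$p>\max\{2n+1,\,n(n+1)/2\}$. The weight $l$ of a level one form congruent to
$f$ mod $p^m$ has to satisfy $l\equiv k \bmod (p-1)p^{m-1}$. We show that
\emph{every} such $l$ with
\begin{equation}\label{intro}
l>kI_r+(p-1)\bigl((m-1)I_{r-1}-1\bigr)
\end{equation}
does occur. The degree does not enter into this bound. In every degree and
for every $r$, the statement becomes false if equality is allowed in
\eqref{intro}; this happens for $m=1$ and for infinitely many other $m$
(Theorem \ref{sharp}).

Our main result, Theorem \ref{main}, gives a bound of the same shape for
vector-valued forms, for all primes including $p=2$, and for all characters
with $\chi^{p-1}=1$. At finitely many primes the bound contains an additive
constant, which we do not compute; it cannot be omitted. Two consequences are
free of this constant. For large $m$ we find the exact set of weights which
occur: if $p$ is odd, $\chi$ is trivial and $f$ is not of level one, the
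least of them is $k+(p-1)p^{m-1}$, whatever $r$ is (Corollary \ref{exact}).
Moreover, a modular form for an arbitrary congruence subgroup is $p$-adic if
and only if it belongs to some $\Gamma_0^n(p^r)$ with $\chi^{p-1}=1$
(Theorem \ref{char}).

The proof bounds the pole of $f$ mod $p^m$ along the non-ordinary locus. In
degree one we do this by comparing $f$ with an eta quotient. In higher degree
we test the pole on modular curves through a dense set of non-ordinary
points. This is the reason why $n$ disappears from the bound.

\section{Preliminary}

\subsection{Siegel modular forms}
Let $\rho$ be a polynomial representation of $GL_n$ over $\Z$, on a free
$\Z$-module $V_\rho$ of finite rank. Every $\Q$-rational polynomial
representation has such a model. We put $\rho_k=\rho\otimes\det^k$ and
\[
\delta=\deg_x\rho(\diag(x,1,\dots,1)).
\]
Thus $\delta=0$ if $\rho$ is trivial, and for irreducible $\rho$ it is the
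first entry of the highest weight. For $\gamma=\binom{A\,B}{C\,D}$ in
$\Gamma^n=Sp_n(\Z)$ let
$(f|\gamma)(Z)=\rho_k(CZ+D)^{-1}f(\gamma\langle Z\rangle)$. As in \cite{BN},
$M_n^k(\Gamma_0^n(p^r),\rho,\chi)$ denotes the space of holomorphic modular
forms with $f|\gamma=\chi(\det D)f$ whenever $C\equiv0\bmod p^r$. We drop
$\rho$ or $\chi$ from the notation when it is trivial.

\subsection{$p$-adic modular forms}
Let $p$ be any prime. We fix an isomorphism $\C\cong\C_p$ and normalize the
valuation by $\nu_p(p)=1$. For a Fourier series $f$, let $\nu_p(f)$ be the
infimum of the valuations of the coordinates of its coefficients. We call $f$
\emph{integral} if $\nu_p(f)\ge0$, and we write $f\equiv g\bmod p^m$ if
$\nu_p(f-g)\ge m$.

\begin{defin}
A Fourier series $f$ is a \emph{$p$-adic modular form} if there are
$F_i\in M_n^{k_i}(\Gamma^n,\rho)$ with $\nu_p(f-F_i)\to\infty$.
\end{defin}

\begin{defin}
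A character $\chi$ mod $p^r$ is \emph{tame} if $\chi^{p-1}=1$. Given $k$ and
a tame $\chi$, an integer $l$ is \emph{admissible mod $p^m$} if
\[
a^l\equiv a^k\chi(a)\bmod p^m\qquad\text{for all }a\in\Z_p^\times .
\]
\end{defin}

For odd $p$ this prescribes $l$ mod $p-1$ and requires $p^{m-1}\mid l-k$.
For $p=2$ a tame character is trivial, and for $m\ge2$ the condition says
that $\max\{2,2^{m-2}\}$ divides $l-k$.

\subsection{The Igusa tower}\label{igusa}
Let $\F=\overline{\F}_p$, $W=W(\F)\subset\C_p$ and $K=W[1/p]$. For $N\ge3$
prime to $p$, let $X$ be the smooth $W$-scheme which classifies principally
polarized abelian schemes $A$ of dimension $n$ with symplectic level $N$
structure. Put $X_m=X\otimes W/p^m$. The ordinary locus $X_m^{\ord}$ is the
open set where the Hasse invariant $\Ha$ does not vanish. Let $\E_k$ be the
bundle obtained from the Hodge bundle by $\rho_k$, and let $\omega$ be the
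determinant of the Hodge bundle.

Let $T_r\to X$ classify the isotropic embeddings $\mu_{p^r}^n\hookrightarrow A$.
We use the following standard facts; see \cite[V.1, V.7]{FC},
\cite[Chapter 8]{Hi} and \cite{Ic}.

\smallskip
(i) The scheme $T_r$ is \'etale over $X$, and $T_r\otimes W/p^m$ is a
$GL_n(\Z/p^r)$-torsor over $X_m^{\ord}$. The fibre $T_r\otimes\F$ is
irreducible. The complex fibre belongs to the group
\[
\Gamma(N,p^r)=\{\gamma\in\Gamma_0^n(p^r)\mid \gamma\equiv1\bmod N,\
D\equiv1\bmod p^r\}.
\]

(ii) The modular forms of type $\rho_k$ for $\Gamma(N,p^r)$ are spanned by
those with Fourier coefficients in $W$, and these are sections of $\E_k$ on
$T_r$. For $r\ge m$ the embedding trivializes the Hodge bundle mod $p^m$.
Such a form $f$ therefore defines an element $\hat f\in\cV\otimes V_\rho$, where
\[
\cV=\varprojlim_m\varinjlim_r H^0(T_r\otimes W/p^m,\cO_{T_r\otimes W/p^m}).
\]
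The $q$-expansion of $\hat f$ is the Fourier expansion of $f$, and the
$q$-expansion map is injective on $\cV/p\cV$.

(iii) The group $Sp_n(\Z/N)\times GL_n(\Z_p)$ acts on $\cV$. If
$\gamma\in\Gamma_0^n(p^r)$ and $\alpha\equiv D\bmod p^r$, then
\begin{equation}\label{action}
\hat f\circ(\gamma,\alpha)=\rho_k(\alpha)\,\widehat{f|\gamma}.
\end{equation}
An element $g\in\cV\otimes V_\rho$ with $g\circ(1,\alpha)=\rho_l(\alpha)g$
for all $\alpha$ is the same as a compatible system of sections of $\E_l$ on
the $X_m^{\ord}$. We call it a \emph{formal section} of $\E_l$.

\begin{lem}\label{isom}
Let $f$ be a modular form of type $\rho_k$ for $\Gamma(N,p^r)$, and let
$F\in M_n^l(\Gamma^n,\rho)$. If $\gamma\in\Gamma_0^n(p^r)$ and
$a\in\Z_p^\times$ satisfy $a\equiv\det D\bmod p^r$, then
\[
\nu_p(a^kf|\gamma-a^lF)=\nu_p(f-F).
\]
\end{lem}

\begin{proof}
Take a $W$-basis of the intersection of $\cV$ with a finite-dimensional
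subspace of $\cV[1/p]$. Its $q$-expansions are independent mod $p$. Hence the
valuation of a $\C_p$-linear combination is the least valuation of a
coefficient. The group in (iii) carries such bases to such bases, so it
preserves $\nu_p$ on $\cV\otimes\C_p$. Now choose $\alpha\equiv D$ with
$\det\alpha=a$, apply $(\gamma,\alpha)$ to $\hat f-\hat F$, and multiply by
$\rho(\alpha)^{-1}$.
\end{proof}

In particular we recover the known congruence between weights
(cf.\ \cite{Se1,Ic}): if $f\in M_n^k(\Gamma_0^n(p^r),\rho,\chi)$ with $\chi$
tame and $\nu_p(f)=0$, and if $f\equiv F\bmod p^m$, then $l$ is admissible
mod $p^m$.

\subsection{Theta series congruent to one}\label{theta}
If a group of order $p^a$ acts on a positive definite even lattice, freely on
the non-zero vectors, then the theta series of every degree is congruent to
$1$ mod $p^a$. This is the principle behind the $p$-special lattices of
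\cite{BN,BN2}. It gives a form $G\in M_n^w(\Gamma^n)$ with
\[
w=2(p-1),\ \ G\equiv1\bmod p\quad(p\text{ odd});\qquad
w=4,\ \ G\equiv1\bmod16\quad(p=2).
\]
For odd $p$, glue four copies of the root lattice $A_{p-1}$ along a self-dual
code in $\F_p^4$. The resulting even unimodular lattice is stable under the
cyclic shift of order $p$, which acts trivially on $A_{p-1}^*/A_{p-1}$. For
$p=2$, realize $E_8$ as a maximal order in the Hamilton quaternions over
$\Q(\sqrt2)$ containing the group $\langle(1+i)/\sqrt2,\,j\rangle$ of order
$16$. In the same way the Hurwitz order gives a form
$G_2\in M_n^2(\Gamma_0^n(2))$ with $G_2\equiv1\bmod8$.

Let $\chi$ be tame. We shall work with weights $l$ such that
\begin{equation}\label{cond}
l\text{ is admissible mod }p\quad(p\text{ odd}),\qquad 4\mid l-k\quad(p=2).
\end{equation}
Then $b=(l-k)/w$ lies in $\Z_p$, and $(a^w)^b=a^{l-k}\chi(a)^{-1}$ for
$a\in\Z_p^\times$. Let $f$ have type $\rho_k$, character $\chi$ and
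coefficients in $W$. By \eqref{action},
\begin{equation}\label{g}
g=\hat f\cdot\hat G^{\,b}
\end{equation}
is a formal section of $\E_l$. Here $\hat G^{\,b}$ is given by the binomial
series.

\subsection{Lifting to characteristic zero}
We call a section of $\E_l$ on $X_m$ \emph{invariant} if it is fixed by
$Sp_n(\Z/N)$ and, when $n=1$, its $q$-expansion has no pole.

\begin{lem}\label{lift}
{\rm a)} Take $N=3$, or $N=4$ if $p=3$. There are integers $c_p\ge0$,
depending only on $n,\rho,p$ and zero for almost all $p$, such that for
$l\ge0$ and $m\ge1$ every invariant section of $\E_l$ on $X_{m+c_p}$ is
congruent mod $p^m$ to an element of $M_n^l(\Gamma^n,\rho)$.

{\rm b)} If $\rho$ is trivial, $p>\max\{2n+1,\,n(n+1)/2\}$ and $l>2n$, the
same holds with $c_p=0$ for a suitable $N$.
\end{lem}

\begin{proof}
Let $\overline X$ be a smooth projective toroidal compactification. By
Koecher's principle, which holds for all $\E_l$ over any coefficient ring
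when $n\ge2$ \cite[Theorem 2.3]{La}, invariant sections extend to
$\overline X$ modulo the same power of $p$. For $n=1$ this follows from the
definition.

a) Work for a moment over $\Z[1/N,\zeta_N]$. Let $\pi$ be the map from
$\overline X$ to the minimal compactification, on which $\omega$ is ample
\cite[V.2.5]{FC}. For large $l$ we have
$H^1(\overline X,\E_l)=H^0(R^1\pi_*\E_0\otimes\omega^l)$. The $\Z$-torsion of
the coherent sheaf $R^1\pi_*\E_0$ is killed by a positive integer. So is the
torsion of $H^1(\overline X,\E_l)$ for each of the finitely many remaining
$l\ge0$. Hence one integer $D_1>0$ kills the torsion of all these groups, and
this persists after the flat base change to $W$.

Put $D_2=|Sp_n(\Z/N)|$ and $c_p=\nu_p(D_1D_2)$. Let $s$ be an invariant
section mod $p^{m+c_p}$. The obstruction to lifting $s$ mod
$p^{m+\nu_p(D_2)}$ is $p^{\nu_p(D_1)}$ times the obstruction to lifting $s$,
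so it vanishes. The average of a lift over $Sp_n(\Z/N)$ has level one and is
congruent to $s$ mod $p^m$.

b) Let $N\ge3$ be a prime which is a primitive root mod $p$. Then
$p\nmid|Sp_n(\Z/N)|$. Lan and Suh \cite[Theorem 4.1]{LS} show that cusp forms
over $\F$ of degree $i$, level $N$ and weight $l\ge i+2$ lift to cusp forms
over $W$ if $p>i(i+1)/2$. By averaging, invariant cusp forms of degree
$i\le n$ have invariant lifts.

If $l$ is odd, every invariant form mod $p$ is cuspidal, by the action of
$\diag(1,\dots,1,-1)\in GL_n(\Z)$. Let $l$ be even. Siegel's operator $\Phi$
shows that the space of invariant forms mod $p$ has dimension at most
$1+\sum_{i=1}^n\dim S_i^l(\Gamma^i)$, where $S_i^l$ denotes complex cusp
forms. This number is $\dim M_n^l(\Gamma^n)$, since over $\C$ the operator
$\Phi$ is surjective for even $l>2n$ \cite{Fr}. So in both cases all
invariant forms mod $p$ lift to level one. Induction on $m$ finishes the
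proof. (See \cite{GM} for related lifting results.)
\end{proof}

\section{Modular forms of level $p^r$}

From now on $r\ge1$, and we abbreviate
\[
I=I_r,\qquad e=I_{r-1}.
\]

\subsection{The case of degree one}\label{deg1}
Here $n=1$, the level $N$ is arbitrary, and we write $Y$ for $X$. Let
$Y_0(p^r)$ be the affine curve over $K$ attached to
$\Gamma(N)\cap\Gamma_0(p^r)$. Let $\cR_r$ be the integral closure of $W[j]$
in its function field, so that $\cR_r[1/p]$ is its coordinate ring.

Fix a supersingular point $z$ of $Y$ and a basis $\eta$ of $\omega$ near $z$.
As $\Ha$ has simple zeros, the complete local ring at $z$ is $W[[t]]$, where
$t$ lifts $\Ha/\eta^{p-1}$. Let $\cO$ be the $p$-adic completion of $W((t))$.
It is a discrete valuation ring with uniformizer $p$ and residue field
$\F((t))$. For a formal section $g$ of $\omega^l$ put $[g]=g/\eta^l\in\cO$.
Then $g$ mod $p^m$ is regular at $z$ if and only if
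$[g]\in W[[t]]+p^m\cO$. The elements of $\cR_r$ are regular on the normal
scheme $T_r$ and define formal sections of weight $0$. In this way
$\cR_r\subset\cO$.

We recall the theorem on the canonical subgroup (\cite[Chapter 3]{Ka},
\cite[\S4.2]{Co}). For every $p$, the section of $Y_0(p^r)\to Y$ given on the
ordinary locus by the connected part of the $p^r$-torsion extends analytically
to the region
\begin{equation}\label{can}
\nu_p(\Ha)<p^{2-r}/(p+1).
\end{equation}

\begin{lem}\label{ring}
There is a ring $W[[t]]\subset B\subset\cO$ of the form
\[
B=W[[x,y]]/(x^ey-p),
\]
where $x$ mod $p$ is a uniformizer of $\F((t))$, such that $\cR_r\subset B$ and
\begin{equation}\label{reg}
x^{(m-1)e}B\subset W[[t]]+p^m\cO\qquad(m\ge1).
\end{equation}
\end{lem}

\begin{proof}
Let $r\ge2$. We take $x=t$ and $y=p/t^e$, so that
\[
B=\Bigl\{\sum a_it^i\in\cO\ \Bigm|\ \nu_p(a_i)\ge-i/e\ \text{ for all }i\Bigr\}.
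\]
Then \eqref{reg} is clear. By \eqref{can}, the expansion of an element of
$\cR_r$ converges on $0<\nu_p(t)<1/e$. It is bounded there by $1$, because
the element is integral over $W[j]$. Hence it lies in $B$.

Let $r=1$. Then $\cR_1$ is the coordinate ring of the model of Deligne and
Rapoport \cite[VI.6.9]{DR}. This model has one point above $z$, with complete
local ring $B=W[[x,y]]/(xy-p)$, free of rank $p+1$ over $W[[t]]$. In the
special fibre, the multiplicative branch $y=0$ maps isomorphically to $Y_1$,
and the branch $x=0$ is purely inseparable of degree $p$. Therefore
\[
B\otimes_{W[[t]]}\cO=\cO\times\cO',
\]
where $\cO'/p=\F((y))$ is purely inseparable of degree $p$ over $\F((t))$.
The first projection embeds $B$ into $\cO$. The trace $\tr':\cO'\to\cO$ has
values in $p\cO$. Taking the trace of $x^i\xi$ from $B$ to $W[[t]]$, we get
\begin{equation}\label{trace}
x^i\xi+p^i\,\tr'(y^{-i}\xi)\in W[[t]]\qquad(\xi\in B,\ i\ge0).
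\end{equation}
This local form of Serre's trace argument \cite{Se1} proves \eqref{reg}.
\end{proof}

The ring $B$ is regular, hence factorial, and $x,y$ are prime elements. We
introduce the eta quotients
\[
d_i=\frac{\Delta(p^i\tau)}{\Delta(p^{i+1}\tau)}\quad(0\le i<r),\qquad
h=\frac{\Delta(p^r\tau)^p}{\Delta(p^{r-1}\tau)},
\]
\[
u=\Delta^{p-1}/h=(d_0\cdots d_{r-1})^{p-1}d_{r-1}.
\]
The form $h$ has weight $12(p-1)$ for $\Gamma_0(p^r)$. Its only zero is the
cusp $\infty$, where the order is $(p-1)I$. It is classical that $d_i$ and
$p^{12}/d_i$ are integral over $\Z[j]$ \cite[Chapter 12]{Lg}. So, up to a
unit of $B$, the function $d_i$ is a monomial in $x$ and $y$. Its
$q$-expansion shows that $d_i\equiv(\Ha^{12}/\Delta^{p-1})^{p^i}\bmod p\cO$.
It follows that
\begin{equation}\label{units}
d_i\in x^{12p^i}B^\times,\qquad u\in x^{12(I-1)}B^\times .
\end{equation}

In the next two statements, $\phi$ is a modular form of weight $k\ge0$ for
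$\Gamma(N)\cap\Gamma_0(p^r)$, with tame character $\chi$ and Fourier
coefficients in $W$.

\begin{lem}\label{pole}
We have $x^{k(I-1)}[\phi^{p-1}]\in B$.
\end{lem}

\begin{proof}
Let $\sigma$ be a modular function for $\Gamma_0(p^r)$ with no pole outside
$\infty$ and with $q$-expansion in $W((q))$. The only pole of $u$ is
$\infty$. Hence the characteristic polynomial of $\sigma$ over $K(u)$ has
coefficients in $K[u]$, and it can be computed in the extension
$K((q))/K((1/u))$. Now $1/u\in\Z[[q]]$ has leading coefficient $1$, so
$W((q))$ is free over $W((1/u))$ with a basis of powers of $q$. The
coefficients therefore lie in $K[u]\cap W((1/u))=W[u]$. As $u$ is integral
over $W[j]$, so is $\sigma$.

Put $\xi=\phi^{12(p-1)}/h^k$. By \eqref{action}, all conjugates of $\xi$ under
$\Gamma_0(p^r)$ have Fourier coefficients in $W$. The preceding argument
applies to their elementary symmetric functions. Hence $\xi\in\cR_r\subset B$.
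Since $[\Delta]$ is a unit of $W[[t]]$, \eqref{units} shows that the twelfth
power of $x^{k(I-1)}[\phi^{p-1}]$ lies in $B$. This element belongs to
$B[1/p]$, and $B$ is normal.
\end{proof}

\begin{prop}\label{one}
Let $G$ be any section of $\omega^w$ on $Y$ with $\hat G\equiv1\bmod p$. Let
$l$ satisfy \eqref{cond}, and put $b=(l-k)/w$ and $g=\hat\phi\,\hat G^{\,b}$.
Let $m\ge1$ and $c\ge0$ be integers with
\[
\nu_p(b)\ge m-1-c,\qquad l>kI+(p-1)\bigl((m-1)e+8c-1\bigr).
\]
Then $g$ mod $p^m$ extends to a section of $\omega^l$ on $Y_m$.
\end{prop}

\begin{proof}
We may assume $\phi\neq0$, and we work at a supersingular point $z$. Put
$w'=w/(p-1)\in\{2,4\}$. Modulo $p$ we have $G=\Ha^{w'}$, and $B$ maps onto
$\F[[t]]$. So we can write
\[
[G]=\varepsilon x^{w'}(1+\beta),\qquad \varepsilon\in B^\times,\quad
\beta\in p\cO\cap x^{-4}B .
\]
Let $g_1=[g](1+\beta)^{-b}$. From $g^w=\phi^wG^{l-k}$ and Lemma \ref{pole} we
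obtain
\begin{equation}\label{power}
g_1^w=[\phi^{p-1}]^{w'}(\varepsilon x^{w'})^{l-k}\in x^{w'(l-kI)}B .
\end{equation}

We claim that $g_1\in B[1/p]$. For $p=2$ this is clear, as then
$g_1=[\phi]\varepsilon^bx^{l-k}$. Let $p$ be odd. The form $\phi$ is a section
of a line bundle on $Y_0(p^r)$ whose $(p-1)$-th power is $\omega^{k(p-1)}$.
This bundle becomes free over the factorial ring $B[1/p]$. Hence
$[\phi^{p-1}]$ is a unit of $B[1/p]$ times $P^{p-1}$, with $P\in B[1/p]$.
Units of $B$ are $w$-th powers, by Hensel's lemma. After changing $P$ by a
unit we thus have
\[
(g_1/P)^w=x^iy^{i'}=p^{i'}x^{i-ei'}
\]
with integers $i,i'$. The valuation of $\cO$ shows that $w\mid i'$, and then
the valuation of $\F((t))$ shows that $w\mid i$. The $w$-th roots of unity lie
in $W$, so the claim follows.

By \eqref{power} and unique factorization, $g_1\in x^\kappa B$, where
$\kappa$ is the least integer $\ge(l-kI)/(p-1)$. By assumption
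$\kappa\ge(m-1)e+8c$. For $i>2c$ we have
\[
\nu_p\Bigl(\tbinom bi\beta^i\Bigr)\ge\nu_p(b)-\nu_p(i)+i\ge m-1-c+i/2>m-1 .
\]
Consequently $[g]$ is congruent mod $p^m$ to
\[
g_1\sum_{i=0}^{2c}\tbinom bi\beta^i\in x^{\kappa-8c}B\subset x^{(m-1)e}B,
\]
and we conclude by \eqref{reg}.
\end{proof}

\subsection{Modular curves through the non-ordinary locus}
Let $n\ge2$, and let $\mathcal H\subset X_1$ be the zero locus of $\Ha$. Let
$\Sigma\subset\mathcal H(\F)$ be the set of those points $(A,\lambda)$ of
$p$-rank $n-1$ for which there are a supersingular elliptic curve $E$ and a
homomorphism $\iota:E\to A$ such that the integer $\iota^\vee\lambda\iota$ is
prime to $p$.

The next lemma is a weak form of the Hecke orbit conjecture of Chai and Oort.
We give a direct proof. The use of the boundary in such questions is due to
Chai \cite{Ch}.

\begin{lem}\label{dense}
The set $\Sigma$ is Zariski dense in $\mathcal H$.
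\end{lem}

\begin{proof}
The image of $\mathcal H$ in the moduli space without level is a
non-supersingular closed Newton stratum, hence irreducible
\cite[Theorem A]{CO}. As $\Sigma$ is stable under $Sp_n(\Z/N)$, it is enough
to show that its closure has codimension one.

We use the description of the boundary in \cite[IV.5.7, IV.6.7]{FC}. Let
$\mathcal E$ be the universal elliptic curve of level $N$ over $\F$. A maximal
cone for toric rank $n-1$ gives a stratum of $\overline X\otimes\F$ isomorphic
to $\mathcal E^{n-1}$. Along a small affine open set $\mathrm{Spec}\,S$ of
this stratum, the completion of $\overline X\otimes\F$ has the coordinate ring
$S[[\mathbf q]]$, with $n(n-1)/2$ variables $\mathbf q$. There the completion
of the universal semi-abelian scheme comes from an extension of $\mathcal E$
by $\mathbb G_m^{n-1}$ over $S$. The class of this extension at
$c\in\mathcal E^{n-1}$ is $Nc$, and the polarization induces the principal
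polarization of $\mathcal E$. We choose $\mathrm{Spec}\,S$ so that it meets
exactly one supersingular fibre $E^{n-1}$, with equation $t=0$. Then $\Ha$
generates the ideal $tS[[\mathbf q]]$.

Let $c\in E^{n-1}\cap\mathrm{Spec}\,S$ have order $d$ prime to $p$. Evaluation
at $c$ gives a map $\mathrm{Spec}\,\F[[\mathbf q]]\to\overline X$.
Multiplication by $d$ on $E$ lifts to a homomorphism from $E$ to the extension
at $c$. Since $E$ is proper, Grothendieck's existence theorem turns it into a
homomorphism $\iota$ from $E$ to the semi-abelian scheme over
$\F[[\mathbf q]]$. The generic fibre of the latter is an abelian variety of
$p$-rank $n-1$, and $\iota^\vee\lambda\iota=d^2$. By spreading out, the image
of the generic point lies in the closure of $\Sigma$.

Now let $s$ be a local function on $\overline X\otimes\F$ which vanishes on
$\Sigma$. All coefficients of its expansion in $S[[\mathbf q]]$ vanish at all
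these points $c$, which are dense in $E^{n-1}$. Hence $s\in tS[[\mathbf q]]$.
So $s$ vanishes on the divisor of $\Ha$ near the points of
$E^{n-1}\cap\mathrm{Spec}\,S$. This proves the assertion.
\end{proof}

\begin{lem}\label{curve}
Let $z\in\Sigma$. There are a modular curve $Y$ over $W$, of full level prime
to $p$, and a morphism $\psi_z:Y\to X$ whose image contains $z$, with the
following property. The pull-back of the universal abelian scheme is a
quotient of $\mathcal E\times A'$, with a product polarization, by a subgroup
of order prime to $p$. Here $\mathcal E$ is the universal elliptic curve, and
$A'$ is an abelian scheme over $W$ with ordinary reduction.
\end{lem}

\begin{proof}
Let $d=\iota^\vee\lambda\iota$, and let $A'_0$ be the identity component of
the kernel of the smooth map $\iota^\vee\lambda:A\to E$. It is ordinary. The
kernel of the isogeny $E\times A'_0\to A$ is killed by $d$, and $\lambda$
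pulls back to a product polarization. Let $A'$ be the canonical lift of the
polarized variety $A'_0$, and let $Y$ have level $dN$. The $dN$-torsion of
$\mathcal E\times A'$ is constant over the connected scheme $Y$. So the kernel
extends to a subgroup over $Y$, which is still isotropic. The quotient has a
principal polarization and a level $N$ structure extending those of $z$.
\end{proof}

\begin{prop}\label{test}
Let $s$ be a section of $\E_l$ on $X_m^{\ord}$. If $\psi_z^*s$ extends to
$Y_m$ for every $z\in\Sigma$, then $s$ extends to $X_m$.
\end{prop}

\begin{proof}
Extensions are unique, so the question is local, and we may assume that $s$ is
a function. By induction on $m$ we can write $s=s_1+p^{m-1}s_2$, where $s_1$
is regular and $s_2$ is a function on the ordinary locus mod $p$. Then every
$\psi_z^*s_2$ is regular. If $s_2$ is not regular, it has a pole along a
component of $\mathcal H$, because $X_1$ is smooth. At all points of a dense
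open subset of this component, $1/s_2$ is regular and vanishes. By Lemma
\ref{dense} this subset contains some $z\in\Sigma$. The special fibre of the
curve $\psi_z$ is generically ordinary, so $\psi_z^*s_2$ has a pole above $z$.
This is a contradiction.
\end{proof}

\subsection{The case of arbitrary degree}
We come to the main theorem.

\begin{thm}\label{main}
For given $n$ and $\rho$ there are integers $C_p\ge0$, zero for all but
finitely many primes $p$, with the following property. Let $k,r,m\ge1$ with
$p^m\ne2$, let $\chi$ be tame, and let
$f\in M_n^k(\Gamma_0^n(p^r),\rho,\chi)$ be integral. If $l$ is admissible mod
$p^m$ and
\begin{equation}\label{bound}
l>kI_r+\delta(I_r-1)+(p-1)\bigl((m-1+C_p)I_{r-1}-1\bigr),
\end{equation}
then there is $F\in M_n^l(\Gamma^n,\rho)$ with $F\equiv f\bmod p^m$.

If $\rho$ is trivial, $k\ge2$ and $p>\max\{2n+1,\,n(n+1)/2\}$, this holds with
$C_p=0$.
\end{thm}

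\begin{proof}
Take $N$ and $c_p$ from Lemma \ref{lift}. For the last assertion we use part
b) of that lemma, which applies since then $l>p+3>2n$. Put $C_p=9c_p$ for odd
$p$ and $C_2=9c_2+30$.

The space containing $f$ is spanned by forms with coefficients in $W$. As in
the proof of Lemma \ref{isom}, $f$ is a linear combination of such forms with
integral scalars. So we may assume that $f$ has coefficients in $W$. If $p=2$
and $l-k\equiv2\bmod4$, then $m\le3$, and we replace $f$ by $fG_2$. As
$2I\le6e$ for $p=2$, inequality \eqref{bound} then still holds with $C_2$
replaced by $9c_2+24$.

Now \eqref{cond} holds, and $b=(l-k)/w$ satisfies $\nu_p(b)\ge m-1$ for odd
$p$ and $\nu_2(b)\ge m-4$ for $p=2$. Hence $G^b\equiv1\bmod p^m$. The formal
section $g$ of \eqref{g} is thus congruent to $f$ mod $p^m$, and it is fixed
by $Sp_n(\Z/N)$. Put $m'=m+c_p$. By Lemma \ref{lift}, it suffices to extend
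$g$ mod $p^{m'}$ to $X_{m'}$. By Proposition \ref{test}, we only have to do so
after pull-back by $\psi=\psi_z$. (For $n=1$ let $\psi$ be the identity.)

Choose an isomorphism of $\mu_{p^\infty}^{n-1}$ with the connected part of
$A'[p^\infty]$. It gives a basis of the invariant differentials of $A'$. It
also lifts $\psi$ to the Igusa towers, equivariantly for the map
$\Z_p^\times\to GL_n(\Z_p)$, $x\mapsto\diag(x,1,\dots,1)$. Choose a basis of
$V_\rho$ in which $\rho(\diag(x,1,\dots,1))$ is diagonal, with entries
$x^{a_i}$. Then
\[
\psi^*\E_k=\bigoplus_i\omega^{k+a_i},\qquad 0\le a_i\le\delta .
\]
The components $\phi_i$ of $\psi^*f$ are sections of $\omega^{k+a_i}$ on the
Igusa curve of level $p^r$ over $W$, with character $\chi$. They are
holomorphic at the cusps, because over $\C$ the map is induced by
$\tau\mapsto\gamma\langle\diag(\tau,Z_0)\rangle$ with a rational symplectic
similitude $\gamma$ and a fixed $Z_0$. So the $\phi_i$ are modular forms of
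the kind considered in \ref{deg1}. The components of $\psi^*g$ are
$\hat\phi_i\cdot(\psi^*\hat G)^b$.

We apply Proposition \ref{one} with $(k+a_i,\,l+a_i,\,m')$ in place of
$(k,l,m)$, taking $c=c_p$ for odd $p$ and $c=c_2+3$ for $p=2$. Then
$\nu_p(b)\ge m'-1-c$. The other hypothesis reads
\[
l>kI+a_i(I-1)+(p-1)\bigl((m-1+c_p)e+8c-1\bigr),
\]
and it follows from \eqref{bound}.
\end{proof}

If $f$ has coefficients in $\Z_p$, then $F$ can be chosen with coefficients in
$\Z$. To see this, expand $F$ in a $\Z$-basis of the level one forms with
coefficients in $\Z$, and apply a linear retraction $W/p^m\to\Z/p^m$.

\begin{cor}\label{exact}
Let $f\in M_n^k(\Gamma_0^n(p^r),\rho)$ with $k\ge1$ and $\nu_p(f)=0$, and
assume that $f$ is not of level one. For all sufficiently large $m$, the
integers $l$ for which $f$ is congruent mod $p^m$ to an element of
$M_n^l(\Gamma^n,\rho)$ are exactly
\[
k+i(p-1)p^{m-1}\quad(p\text{ odd}),\qquad k+i\,2^{m-2}\quad(p=2),
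\qquad i=1,2,3,\dots
\]
\end{cor}

\begin{proof}
By Lemma \ref{isom}, $l$ has this form with $i\in\Z$. The right side of
\eqref{bound} is linear in $m$, so all $i\ge1$ occur when $m$ is large. The
value $i=0$ is eventually excluded, because the finite-dimensional space
$M_n^k(\Gamma^n,\rho)$ is $p$-adically closed. Negative $i$ are eventually
excluded, because $M_n^l(\Gamma^n,\rho)=0$ for sufficiently negative $l$.
\end{proof}

\begin{thm}\label{char}
Let $p$ be any prime, and let $f$ be a modular form of type $\rho_k$, $k\ge1$,
for some congruence subgroup of $\Gamma^n$. Then $f$ is a $p$-adic modular
form if and only if $f\in M_n^k(\Gamma_0^n(p^r),\rho,\chi)$ for some $r$ and
some tame $\chi$.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{main}. Conversely, let $f\ne0$ be
the limit of forms $F_i\in M_n^{k_i}(\Gamma^n,\rho)$. Its Fourier expansion
shows that $f$ is invariant under all integral translations. So $f$ is modular
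for some $\Gamma(N,p^r)$. For $\gamma$ and $a$ as in Lemma \ref{isom} we get
$a^{k_i-k}f\to f|\gamma$. Hence $\chi(a)=\lim a^{k_i-k}$ exists for every
$a\in\Z_p^\times$, it is a character mod $p^r$, and $f|\gamma=\chi(\det D)f$.

The values of $\chi$ are roots of unity in $\Z_p$, so $\chi$ is tame for odd
$p$. For $p=2$ we have $\chi(5)\equiv1\bmod4$, hence $\chi(5)=1$. Then $k_i-k$
is even for large $i$, so $\chi(-1)=1$ and $\chi$ is trivial.
\end{proof}

In degree one, the obstruction coming from characters of $p$-power order
appears in \cite{CKW}.

\begin{rem}
The constants $C_p$ cannot all be zero. Let $5\le p<n/4$, and let
$f\in M_n^2(\Gamma_0^n(p))$ be the theta series of a maximal order in the
definite quaternion algebra of discriminant $p$. For $r=m=1$ the weight $l=2p$
is admissible and satisfies \eqref{intro}. But $M_n^{2p}(\Gamma^n)=0$ by the
theory of singular forms \cite{Fr}, since $2p<n/2$ and $4\nmid2p$.
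\end{rem}

\begin{rem}
By \cite[Theorem 4.1]{BN}, the derivatives $\varTheta_{k,\rho}(f)$ defined
there are limits of vector-valued forms of $p$-power level. Theorem \ref{char}
now shows that they are $p$-adic modular forms, without the continuity
hypothesis (R-C 3) of that paper.
\end{rem}

\section{Optimality of the weight bound}

In this section $p\ge5$ and $\rho$ is trivial.

\subsection{An extremal Siegel modular form}
The forms for which the bound is attained are powers of $h$. We need an
integral extension of $h$ to degree $n$. The following construction extends
the expression of $\eta(p\tau)^p/\eta(\tau)$ as a theta series, known from the
theory of $p$-cores \cite{GKS}.

\begin{lem}\label{ext}
There is an integral $H\in M_n^{12(p-1)}(\Gamma_0^n(p^r))$ with
$\Phi^{n-1}H=h$.
\end{lem}

\begin{proof}
Consider the vectors $(x_i)_{i\in\F_p}$ of integers with sum zero, and put
$Q(x)=\frac1{2p}\sum x_i^2$. Let $L_0$, resp.\ $L_1$, be the lattice of those
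vectors for which the function $i\mapsto x_i\bmod p$ is constant, resp.\ affine
linear. As $p\ge5$, the form $Q$ is integral on $L_1$. The dual of $L_0$ is the
lattice of all vectors with sum zero, and $[L_1:L_0]=p$. So both lattices have
level $p$, and their determinants are $p^{p-2}$ and $p^{p-4}$. Their theta
series of degree $n$ have weight $(p-1)/2$ and the same quadratic character.
Both are congruent to $1$ mod $p$, because of the cyclic shift. Hence
\[
H_0=(\theta^n_{L_1}-\theta^n_{L_0})/p(p-1)
\]
is integral.

The coordinates of a vector in $L_1\setminus L_0$ are pairwise incongruent mod
$p$. So $Q\ge(p^2-1)/24$ on this set, with equality for exactly $p(p-1)$
vectors. Therefore $\Phi^{n-1}H_0^{24}=q^{p^2-1}+\cdots$. Its quotient by
$\Delta(p\tau)^p/\Delta(\tau)$ has no pole, and thus equals $1$. We take
$H(Z)=H_0(p^{r-1}Z)^{24}$.
\end{proof}

\subsection{The expansion of $h$ at a supersingular point}
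We use the notation of \ref{deg1} with $N=p-1$ and $t=[E_{p-1}]$, where
$E_{p-1}$ is the normalized Eisenstein series. Let $r\ge2$. For
$U=\sum a_it^i\in B$ denote by $\overline U$ its image in $B/tB=\F[[y]]$. The
coefficient of $y^i$ in $\overline U$ is $a_{-ie}/p^i$ mod $p$. By
\eqref{units},
\[
[h]=t^{-12(I-1)}U,\qquad U\in B^\times .
\]
We write $\doteq$ for equality up to a factor in $\F^\times$.

\begin{lem}\label{leading}
There is a uniformizer $s$ of $\F[[y]]$ such that
\[
y\doteq s(1-s)^{p-1},\qquad \overline U\doteq(1-s)^{-12p(p-1)} .
\]
\end{lem}

\begin{proof}
Write $d_i=t^{12p^i}U_i$ with $U_i\in B^\times$. Let $i\le r-2$. Then $d_i$ is
an invertible function on $Y_0(p^{r-1})$. By \eqref{can}, $U_i$ converges and
has no zero on $0<\nu_p(t)<p/e$. Its constant term is therefore strictly
dominant on this whole annulus, in particular at $\nu_p(t)=1/e$. So
$\overline U_i$ is constant, and $\overline U\doteq\overline U_{r-1}^{\,-p}$.

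A point of $Y_0(p^r)$ is a chain of $p$-isogenies
$E^{(0)}\to\dots\to E^{(r)}$. We map it to $Y_0(p)$ in two ways, by taking
$E^{(r-1)}\to E^{(r)}$ or the dual isogeny $E^{(r-1)}\to E^{(r-2)}$. In both
cases we give $E^{(r-1)}$ the induced level structure, which is symplectic
since $p\equiv1\bmod N$. We obtain two homomorphisms
$\pi',\pi'':\cR_1\to B$ which agree on the functions on $Y$, and
\[
\pi'(d_0)=d_{r-1},\qquad \pi''(d_0)=p^{12}/d_{r-2}.
\]
The maximal ideal of $B$ pulls back to a supersingular point of $Y$, because
$\pi'(j)\equiv j^{p^{r-1}}\bmod y$. Let $t_1$ be a parameter at this point.
Both homomorphisms extend to the complete local ring
$W[[x_1,y_1]]/(x_1y_1-p)$ at the unique point above it. By \eqref{units} we
may assume $d_0=x_1^{12}$. The description of the two branches gives
\[
t_1\equiv\alpha x_1+\beta y_1^p \bmod (p,x_1^2,y_1^{p+1}),\qquad
\alpha,\beta\in W^\times .
\]
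Since $e=p^{r-1}+p^{r-2}$, there are $v,v_0\in B^\times$ with
$v^{12}=U_{r-1}$, $v_0^{12}=U_{r-2}$ and
\begin{align*}
\pi'(x_1)&=t^{p^{r-1}}v, & \pi'(y_1)&=t^{p^{r-2}}y/v,\\
\pi''(x_1)&=t^{p^{r-1}}y/v_0, & \pi''(y_1)&=t^{p^{r-2}}v_0 .
\end{align*}
Divide the equation $\pi'(t_1)=\pi''(t_1)$ by $t^{p^{r-1}}$ and reduce mod
$t$. The result is
\[
\alpha\bar v+\beta y^p/\bar v^p=\alpha y/\bar v_0+\beta\bar v_0^p ,
\]
where $\bar v_0$ is constant. With $s=y/(\bar v\bar v_0)$ this reads
$\alpha\bar v(1-s)=\beta\bar v_0^p(1-s)^p$. Hence $\bar v\doteq(1-s)^{p-1}$,
and both formulas follow.
\end{proof}

\subsection{Weights which do not occur}

\begin{thm}\label{sharp}
Let $p\ge5$ and $n,r\ge1$. For $m=1$, and for infinitely many other $m$, there
are infinitely many $k$ and forms $f\in M_n^k(\Gamma_0^n(p^r))$ with
$\nu_p(f)=0$ and the following property. The weight
\[
l=kI_r+(p-1)\bigl((m-1)I_{r-1}-1\bigr)
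\]
is admissible mod $p^m$, but no element of $M_n^l(\Gamma^n)$ is congruent to
$f$ mod $p^m$.
\end{thm}

\begin{proof}
We take $f=H^a$ with $H$ from Lemma \ref{ext}, so that $k=12(p-1)a$. Then
$l=k+(p-1)J$, where
\[
J=12a(I-1)+(m-1)e-1 .
\]
The weight $l$ is admissible if and only if $p^{m-1}\mid J$. In each of the
cases below, this congruence has infinitely many solutions $a\ge1$. Fix one,
and suppose that $f\equiv F\bmod p^m$ with $F\in M_n^l(\Gamma^n)$. Then
$h^aE_{p-1}^J\equiv\Phi^{n-1}F\bmod p^m$, and both sides have weight $l$. By
the $q$-expansion principle,
\begin{equation}\label{contra}
[h]^at^J\in W[[t]]+p^m\cO .
\end{equation}

\emph{The case $m=1$.} By \eqref{units} the left side of \eqref{contra} has a
simple pole mod $p$. This is a contradiction.

\emph{The case $r=1$.} Let $i=m-2$ be any positive multiple of $p$, so that
$J=12ap+i$. Normalize $x$ by $d_0=x^{12}$. Then $[h]=[\Delta]^{p-1}x^{-12p}$.
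There is $\varepsilon\in W[[t]]^\times$ with $t\equiv\varepsilon x\bmod p$, and
hence $t^J\equiv\varepsilon^Jx^J\bmod p^m$. Thus \eqref{contra} says that
$x^i\in W[[t]]+p^{i+2}\cO$.

As $p\mid i$, we have $y^{-i}\equiv\zeta\bmod p\cO'$ for some $\zeta\in\cO$
which has a pole mod $p$. Then $\tr'(y^{-i})\equiv p\zeta\bmod p^2$. Now
\eqref{trace} gives $x^i+p^{i+1}\zeta\in W[[t]]+p^{i+2}\cO$, and we have a
contradiction.

\emph{The case $r\ge2$.} The number $(p-1)/(I-1)$ is a $p$-adic unit and is
not an integer. So infinitely many of its $p$-adic digits are non-zero. Let
$\mu$ be a power of $p$ whose digit is non-zero, and put $m=p\mu+1$. From
$p^{m-1}\mid J$ we get
\[
k\equiv(p-1)/(I-1)\bmod p\mu .
\]
We have $[h]^at^J=t^{(m-1)e-1}U^a$. Looking at the coefficient of $t^{-1}$, we
see from \eqref{contra} that $y^{p\mu}$ does not occur in $\overline U{}^a$.
By Lemma \ref{leading}, $\overline U{}^a\doteq(1-s)^{-pk}$. Hence $y^\mu$ does
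not occur in $(1-s)^{-k}$.

On the other hand, Lagrange inversion for $y=s(1-s)^{p-1}$, carried out over
$\Z$, shows that the coefficient of $y^\mu$ in $(1-s)^{-k}$ is
\[
\frac k\mu\binom{k+p\mu-1}{\mu-1}=\frac{k}{k+p\mu}\binom{k+p\mu}{\mu}.
\]
By Lucas' theorem this is congruent mod $p$ to the digit of $k$ at $\mu$,
which is not zero. This contradiction completes the proof.
\end{proof}

In particular, for $p\ge5$ neither the coefficient $I_r$ of $k$ nor the
coefficient $(p-1)I_{r-1}$ of $m$ in the scalar-valued case of \eqref{bound}
can be lowered, even at the cost of a larger additive constant.

\end{document}
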